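\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\title{\bf The Hochschild cohomology of Khovanov's arc rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\lra}{\longrightarrow}
\newcommand{\spring}{\mc{B}_{n,n}}
\newcommand{\cohom}{\mathrm{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HY}{\mathrm{HY}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mf{S}_{2n}}
\newcommand{\ma}{\mathsf a}
\newcommand{\mb}{\mathsf b}
\newcommand{\md}{\mathsf c}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\nopagebreak\medskip}

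\begin{document}
\maketitle
\baselineskip 14pt

\tableofcontents

\section{Introduction}

Khovanov \cite{KhSpringer} identified the center of his arc ring $H^n$ with
the integral cohomology ring of the Springer variety $\spring.$ Both are the
quotient of $\Z[x_1,\dots,x_{2n}],$ $\deg x_i=2,$ by the squares $x_i^2$ and
the elementary symmetric polynomials. The center is the degree zero part of
the Hochschild cohomology ring $\HH^*(H^n),$ and this paper is about the
whole ring. We write bidegrees as (cohomological degree, internal degree) and
put $x_I=\prod_{i\in I}x_i$ for $I\subset[1,2n].$

\begin{theorem}\label{main}
There are classes $b_i,\theta_i\in\HH^*(H^n),$ $1\le i\le n,$ of bidegrees
$(2i,-2i-2)$ and $(2i-1,2-2i),$ such that for any field $k$ of characteristic
$0$ or $p>2n$
\begin{equation}\label{presentation}
 \HH^*(H^n\otimes k)\cong
 \frac{\cohom^*(\spring,k)\otimes k[b_1,\dots,b_n]\otimes
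       \Lambda[\theta_1,\dots,\theta_n]}
      {\big(x_Ib_i,\ x_I\theta_i\ :\ 1\le i\le n,\ |I|=n+1-i\big)}
\end{equation}
as bigraded algebras. In every characteristic $0<p\le 2n$ these generators
and relations fail to give a presentation.
\end{theorem}

Rozansky \cite[Conjecture 6.10]{Roz} conjectured a presentation of
$\HH^*(H^n\otimes\Q)$ by generators of these three kinds, on the evidence of
computer calculations. Theorem~\ref{main} settles this problem.

The degree $2m$ part of the center has rank $\binom{2n}{m}-\binom{2n}{m-1}$
for $m\le n,$ and vanishes for $m>n.$ With the universal coefficient theorem
this gives

\begin{corollary}\label{series}
$\HH^*(H^n)$ has no $p$-torsion for $p>2n.$ Its rank in bidegree $(i,j)$ is
the coefficient of $z^iv^j$ in
\[
 \sum_{m=0}^n\left(\binom{2n}{m}-\binom{2n}{m-1}\right)v^{2m}
 \prod_{r=1}^{n-m}\frac{1+z^{2r-1}v^{2-2r}}{1-z^{2r}v^{-2r-2}}.
\]
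\end{corollary}

By \cite[Theorem 6.9]{Roz}, the corollary also computes the rational Khovanov
homology of the torus link with $2n$ strands and $r$ full twists, in the
$2r-1$ homological degrees at one end of its range.

\vspace{0.07in}

We obtain Theorem~\ref{main} from a deformation of $\HH^*(H^n)$ that can be
computed over $\Z.$ Let $\mc A=\Z[h][X]/(X^2-hX),$ $\deg h=\deg X=2,$ be the
Frobenius algebra over $\Z[h]$ with $\mathrm{tr}(1)=0$ and $\mathrm{tr}(X)=1.$
Its comultiplication is
\[
 1\mapsto 1\otimes X+X\otimes 1-h\,1\otimes 1,\qquad X\mapsto X\otimes X.
\]
Let $\mc F$ be the associated TQFT, which sends $r$ circles to
$\mc A^{\otimes r}\{-r\}$; here $\{j\}$ raises internal degrees by $j.$ Put
\[
 H^n_h=\bigoplus_{\ma,\mb}\mc F(W(\mb)\ma)\{n\},
\]
where $\ma,\mb$ are crossingless matchings of $2n$ points and $W(\mb)$ is the
mirror image of $\mb.$ The product is induced by the saddle cobordisms that
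contract $\mb$ with $W(\mb),$ and $H^n=H^n_h/h.$ The central element $x_i$
multiplies the circle through the $i$-th point by $X$ if $i$ is even and by
$h-X$ if $i$ is odd. We write $\bar x=h-x.$

Adjoin variables $y_1,\dots,y_{2n}$ of bidegree $(2,-2)$ to the Hochschild
cochains of $H^n_h$ over $\Z[h].$ Add to the differential the sum over $i$ of
$y_i$ times the operator that inserts $x_i$ as an argument. Let $M_n$ be the
cohomology ring of this complex. It is the Hochschild cohomology of $H^n_h$
with curvature $\sum x_iy_i$; the details are in Section~\ref{curved}.

To describe $M_n,$ consider the ring
\[
 \mc L_n=\prod_w\Z[h^{\pm1},y_1,\dots,y_{2n}],
\]
with one factor for each $n$-element subset $w\subset[1,2n].$ Let
$x_i\in\mc L_n$ have component $h$ if $i\in w$ and $0$ otherwise. Define
$a_i,b_i\in\mc L_n$ as the coefficients of the polynomials
$A(z)=z^n+\sum_{i=1}^na_iz^{n-i}$ and $B(z)=\sum_{i=1}^nb_iz^{n-i}$ whose
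components satisfy
\[
 A(z)=\prod_{i\notin w}(z-y_i),\qquad A(z)+hB(z)=\prod_{i\in w}(z-y_i).
\]
Let $E_n\subset\mc L_n$ be the subring generated by $h$ and all
$x_i,y_i,a_i,b_i.$

\begin{theorem}\label{deformed}
$M_n$ is a free $\Z[h]$-module, and $M_n\cong E_n$ as bigraded algebras over
$\Z[h,x_1,\dots,x_{2n},y_1,\dots,y_{2n}].$
\end{theorem}

In Section~\ref{koszul} we prove

\begin{theorem}\label{tor}
If $(2n)!$ is invertible in the field $k,$ the algebra
\[
 \Tor^{k[y_1,\dots,y_{2n}]}\big((E_n/h)\otimes k,\ k\big)
\]
is isomorphic to the right hand side of {\rm(\ref{presentation})}, with
$x_i,b_i\in\Tor_0$ and $\theta_i\in\Tor_1.$
\end{theorem}

A spectral sequence leads from these Tor groups to Hochschild cohomology. In
Section~\ref{proof-main} we use it to deduce Theorem~\ref{main}. It exists
over $\Z,$ but we prove that it degenerates only in the characteristics
allowed in (\ref{presentation}). The $p$-torsion of $\HH^*(H^n)$ for $p\le2n$
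is therefore not determined here; see Section~\ref{conj}.

\vspace{0.07in}

Khovanov's theorem was extended to all Springer varieties of type A by
Brundan \cite{Brundan} and Stroppel \cite{Stroppel}. Recently Hu, Mathas, Shi
and Webster \cite{HMSW} identified the Jucys--Murphy centers of cyclotomic KLR
algebras with the cohomology of quiver varieties over any field. These results
concern degree zero. In higher degrees the case $H^1=\Z[X]/(X^2)$ is
classical, and Przytycki \cite{Prz} related it to torus links. The quantum
Hochschild homology of $H^n$ was computed in \cite{BHPW}; it vanishes in
positive degrees. Barmeier and Wang \cite{BW} studied the Hochschild
cohomology of the extended arc algebras.

Several ideas are borrowed. The variables $y_i$ come from the deformation of
link homology due to Batson and Seed \cite{BS} and Gorsky and Hogancamp
\cite{GH}; see also \cite{GL,Sano}. The recursion in Section~\ref{proof-def}
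is modelled on the parity arguments of Elias and Hogancamp \cite{EH}. The
closest computation is that of Ballinger, Gorsky, Hogancamp and Wang
\cite{BGHW}, who found the $y$-deformed stable homology of torus knots at the
opposite end of the homological range. The form of $E_n$ was suggested by
Haiman's isospectral Hilbert scheme \cite{Haiman} and its conjectural relation
to categorified projectors \cite{GNR}.

\section{Curved complexes of tangles}\label{curved}

In this section and the next $H$ means $H^n_h.$ The shift $[j]$ lowers
cohomological degrees by $j,$ and we abbreviate
\[
 tC=C[-2]\{-2\},\qquad qC=C\{2\}.
\]
Let $1_\ma$ be the idempotent of a matching $\ma,$ and let ${}_\mb1_\ma$ be
the element $1\otimes\dots\otimes1$ of $1_\mb H1_\ma.$ It spans the lowest
degree part of $1_\mb H1_\ma$ and generates this group as a module over
$\Z[h,x_1,\dots,x_{2n}].$ The first lemma is a form of Lee's diagonalization
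\cite{Lee}.

\begin{lemma}\label{lee}
$H[h^{-1}]$ is a product of matrix algebras over $\Z[h^{\pm1}],$ indexed by
the $n$-element subsets $w\subset[1,2n].$ On the factor $w,$ $x_i$ acts by $h$
if $i\in w$ and by $0$ otherwise. All products ${}_\md1_\mb\cdot{}_\mb1_\ma$
are nonzero.
\end{lemma}

\emph{Proof:} The idempotents $X/h$ and $1-X/h$ form a basis of
$\mc A[h^{-1}]$ in which multiplication and comultiplication are diagonal,
with invertible coefficients. Hence $1_\mb H[h^{-1}]1_\ma$ has a basis
$\epsilon_{\mb\ma}(w),$ where $w$ runs over the sets containing exactly one
end of each arc of $\ma$ and of $\mb.$ The $x_i$ act on it as stated. The
product $\epsilon_{\md\mb}(w)\epsilon_{\mb\ma}(w')$ is a unit times
$\epsilon_{\md\ma}(w)$ if $w=w',$ and is zero otherwise. Every $n$-element set
is compatible with some matching, which proves the first two claims. For the
last, ${}_\mb1_\ma=\sum_w\epsilon_{\mb\ma}(w),$ and the set of even numbers is
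compatible with all matchings. $\square$

\head{Tangles}

We use the tangle invariant of \cite{KhTangles}, with the Frobenius algebra
$\mc A$ as in \cite{BN,KhFrob}. A crossingless tangle $T$ with $2n$ top and
$2m$ bottom endpoints gives an $(H^n_h,H^m_h)$-bimodule
$\bigoplus\mc F(W(\mb)T\ma)\{m\},$ also denoted $T.$ It is finitely generated
and projective on each side, and composition of tangles corresponds to tensor
product. Let $\cup_i,\cap_i$ be the cup and the cap at positions $i,i+1,$ and
let $U_i=\cup_i\cap_i.$ Write $l_i,r_i$ for left and right multiplication by
$x_i.$ A strand from top to bottom gives a relation $l_i=r_j,$ and an arc
gives $l_i+l_j=h$ or $r_i+r_j=h.$

Saddles induce maps $\alpha:U_i\to H$ and $\beta:H\to U_i$ of degree one. We
multiply $\beta$ by $(-1)^i.$ The formula for the comultiplication then shows
that $\alpha\beta$ and $\beta\alpha$ both equal
\begin{equation}\label{neck}
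 l_i-r_{i+1}=r_i-l_{i+1}.
\end{equation}
Crossings are assigned the complexes
\[
 \sigma_i=\big(U_i\{1\}\stackrel{\alpha}{\lra}H\big),\qquad
 \sigma_i^{-1}=\big(H\stackrel{\beta}{\lra}U_i\{-1\}\big),
\]
with $H$ in cohomological degree $0.$ In this normalization the invariance
theorem says that isotopic diagrams $T,T'$ satisfy
\begin{equation}\label{isotopy}
 T\simeq T'\left[\tfrac{e-\nu}{2}\right]\left\{\tfrac{e-3\nu}{2}\right\}
\end{equation}
up to homotopy. Here $e$ is the exponent sum of the crossings of $T$ minus
that of $T',$ and $\nu$ is the corresponding difference of writhes. The
crossing $\sigma_i$ counts as positive when both strands point up. For
example, $\sigma_i^{-1}\cup_i\simeq\cup_i[-1]\{-2\}.$

Let $R$ be a polynomial ring over $\Z$ in finitely many variables of bidegree
$(2,-2).$ A \emph{curved complex} consists of a bounded complex $(C,d)$ of
bimodules, finitely generated and projective on each side, and an $R$-linear
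bimodule endomorphism $D$ of $C\otimes R$ of bidegree $(1,0).$ We require that
$D$ reduce to $d$ modulo the variables, and that $D^2$ be the action of a
given central element. A \emph{weak equivalence} is an $R$-linear bimodule map
of bidegree $(0,0)$ that commutes with $D$ and is a quasi-isomorphism modulo
the variables. Tensor products preserve weak equivalences. From now on
$\simeq$ denotes a chain of weak equivalences.

Label each component of a tangle diagram by a variable. Put $D=0$ on cups and
caps, and
\[
 D=\alpha+u\beta\ \mbox{ on }\sigma_i,\qquad
 D=\beta+u\alpha\ \mbox{ on }\sigma_i^{-1},
\]
where $u$ is the label at the top position $i$ minus the label at the top
position $i+1.$ Tensor products now turn any labelled diagram into a curved
complex. If the top labels are $y_i$ and the bottom labels are $y'_i,$ then by
(\ref{neck})
\[
 D^2=\sum y_il_i-\sum y_i'r_i-\tfrac h2\Big(\sum y_i-\sum y_i'\Big).
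\]
The commutator of $D$ with $\beta$ on $\sigma_i,$ or with $\alpha$ on
$\sigma_i^{-1},$ is (\ref{neck}). Thus the action of $x_i$ slides along a
strand up to homotopy, as in \cite[Section 5]{KhSpringer}. It changes to
$\bar x_i$ at each cup or cap.

\begin{lemma}\label{moves}
{\rm(a)} If $(C,d)$ has cohomology $N$ in a single degree, and $N$ is
projective on each side, then $(C\otimes R,D)\simeq(N\otimes R,0).$

{\rm(b)} Formula {\rm(\ref{isotopy})} holds for curved complexes.
\end{lemma}

\emph{Proof:} (a) Let $N$ lie in degree $m.$ The coefficients of $D-d$ have
negative cohomological degree. So $D$ preserves $\tau_{\le m}C\otimes R,$ and
the maps $C\leftarrow\tau_{\le m}C\to N$ give weak equivalences.

(b) Isotopic diagrams are related by the usual local moves on words in
$\sigma_i^{\pm1},\cup_i,\cap_i.$ If one side of a move has no crossings, apply
(a) and the undeformed (\ref{isotopy}). This covers
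$\sigma_i^{\pm1}\sigma_i^{\mp1}=1.$ Using this relation, every other move can
be rewritten with all its crossings on one side. $\square$

\vspace{0.07in}

For $0\le s\le 2n-1$ let
\[
 J_s=\sigma_1^{-1}\cdots\sigma_s^{-1}\sigma_s^{-1}\cdots\sigma_1^{-1}
\]
be the braid in which the first strand goes around the next $s$ strands. The
next lemma is a curved, integral version of the relation behind Rozansky's
invariant of links in $S^2\times S^1$ \cite{Roz}.

\begin{lemma}\label{sphere}
For any labelling, $J_{2n-1}\simeq t^nq^{-1}H.$
\end{lemma}

\emph{Proof:} For each matching $\ma$ the tangle $J_{2n-1}\ma$ is isotopic to
$\ma,$ with $e=2-4n$ and $\nu=2.$ So the underlying complex of $J_{2n-1}$ has
cohomology $t^nq^{-1}N,$ where $N$ is a bimodule with $N1_\ma\cong H1_\ma$ as
graded left modules. Let $g_\ma$ correspond to $1_\ma.$ Then $g=\sum g_\ma$ is
a basis of the left module $N,$ and $gz=\varphi(z)g$ defines a graded
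$\Z[h]$-algebra endomorphism $\varphi$ of $H.$ It fixes the $1_\ma,$ and it
fixes the $x_i$ because the braid is pure.

By degree, $\varphi({}_\mb1_\ma)=\lambda_{\mb\ma}\cdot{}_\mb1_\ma$ with
$\lambda_{\mb\ma}\in\Z.$ The last claim of Lemma~\ref{lee} gives
$\lambda_{\md\mb}\lambda_{\mb\ma}=\lambda_{\md\ma},$ and $\lambda_{\ma\ma}=1.$
Hence $\lambda_{\mb\ma}=\lambda_\mb\lambda_\ma$ for some signs $\lambda_\ma.$
Replacing $g_\ma$ by $\lambda_\ma g_\ma$ makes $\varphi$ the identity. Thus
$N\cong H$ as a bimodule, and Lemma~\ref{moves}(a) applies. $\square$

\head{Hochschild cohomology}

Let $\BB$ be the bar resolution of $H$ over $\Z[h].$ Define operators
\[
 \kappa_i(z_0|\cdots|z_{m+1})=\sum_{j=0}^m(-1)^j
 (z_0|\cdots|z_j|x_i|z_{j+1}|\cdots|z_{m+1}).
\]
They anticommute, square to zero, and satisfy $d\kappa_i+\kappa_id=l_i-r_i.$
Suppose $T$ has the same labels $y_1,\dots,y_{2n}$ at the top and at the
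bottom. Give $\BB\otimes R$ the operator $D=d+\sum y_i\kappa_i.$ It has the
same square as the operator on $T,$ so the $R$-linear bimodule maps form a
complex $\Hom(\BB,T).$ Denote its cohomology by $\HY(T).$ We always take one
variable for each component of the closure of $T.$

In each cohomological degree this complex is a finitely generated free
$\Z[h]$-module, and its filtration by polynomial degree in $R$ is finite.
Hence weak equivalences induce isomorphisms on $\HY.$ The $\kappa_i$ are
coderivations of $\BB,$ so the cup product makes $\mc C=\Hom(\BB,H)$ a
differential graded algebra. By definition $M_n=\HY(H)$ is its cohomology.
The quotient $\mc C/(h,y_1,\dots,y_{2n})$ is the Hochschild cochain algebra of
$H^n.$

\begin{lemma}\label{trace}
Let $T$ have $2n$ top and $2m$ bottom endpoints, and let $T'$ have $2m$ top
and $2n$ bottom endpoints, with compatible labels. Then
$\HY(TT')\cong\HY(T'T)\{2n-2m\}.$
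\end{lemma}

\emph{Proof:} Let $H'=H^m_h,$ with bar resolution $\BB',$ and let $T^*$ be the
dual of $T$ over $R[h].$ The form on $H$ that equals $\mathrm{tr}^{\otimes n}$
on each $1_\ma H1_\ma$ and vanishes on the other summands is symmetric, of
degree $-2n.$ It is nondegenerate, since it is so modulo $h$
\cite[Section 6.7]{KhTangles}. Hence the duals of $T$ over $H$ and over $H'$
are $T^*\{2n\}$ and $T^*\{2m\}.$ As $T$ is projective on each side, adjunction
gives
\begin{align*}
 \Hom(\BB,TT')&\cong\Hom(T^*\otimes_H\BB,\,T')\{-2m\},\\
 \Hom(\BB',T'T)&\cong\Hom(\BB'\otimes_{H'}T^*,\,T')\{-2n\}.
\end{align*}
The augmentations map $\BB'\otimes_{H'}T^*\otimes_H\BB$ to both
$T^*\otimes_H\BB$ and $\BB'\otimes_{H'}T^*,$ commuting with $D.$ Modulo the
variables these maps are quasi-isomorphisms of bounded above complexes of
projective bimodules, hence homotopy equivalences. By the filtration argument
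above they induce quasi-isomorphisms on $\Hom(-,T').$ $\square$

\vspace{0.07in}

Finally, suppose that the two strands at a crossing have different labels.
The map $\sigma_i^{-1}\to\sigma_i$ that equals $1$ on $H$ and $u$ on $U_i$
commutes with $D$ (compare \cite{GH,BGHW}). It gives an exact sequence
\begin{equation}\label{skein}
 0\lra\sigma_i^{-1}\lra\sigma_i\lra U_i[1]\{1\}\otimes R/(u)\lra0.
\end{equation}
The sequence stays exact inside any diagram and after applying
$\Hom(\BB,-).$ So it induces a long exact sequence of the groups $\HY,$ in
whose third term the two labels are identified.

\section{Proof of Theorem~\ref{deformed}}\label{proof-def}

\head{Parity}

For $0\le s\le2n$ consider the diagram
\[
 O_s=\cap_1J'_s\cup_1,\qquad
 J'_s=\sigma_2^{-1}\cdots\sigma_{s+1}^{-1}\sigma_{s+1}^{-1}\cdots\sigma_2^{-1}.
\]
It consists of $2n$ vertical strands and a circle around the first $s$ of
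them. Label the circle by a new variable $y,$ and put
\[
 F_n(s)=\HY(J_s),\qquad G_n(s)=\HY(O_s)\{1\}.
\]
Let $x$ act on $G_n(s)$ as $x_1\in H_h^{n+1},$ inserted just below $\cap_1.$
With $\widehat M_n=M_n[x,y]/(x^2-hx)$ we have
\begin{equation}\label{ends}
\begin{aligned}
 F_n(0)&=M_n,&\qquad F_n(2n-1)&\cong t^nq^{-1}M_n,\\
 G_n(0)&=\widehat M_n,& G_n(2n)&\cong t^n\widehat M_n.
\end{aligned}
\end{equation}
The formula for $F_n(2n-1)$ is Lemma~\ref{sphere}. For $G_n(2n),$ apply that
lemma to the braid $J_{2n+1}=\sigma_1^{-1}J'_{2n}\sigma_1^{-1}$ on $2n+2$
strands. It gives
\begin{equation}\label{belt}
 J'_{2n}\cup_1\simeq t^{n+1}q^{-1}\sigma_1^2\cup_1\simeq t^n\cup_1.
\end{equation}

\begin{prop}\label{les}
There are long exact sequences of $\Z[h]$-modules
\begin{align}
 &\lra F_n(s+1)\lra F_n(s)\lra G_{n-1}(s)\lra,&&0\le s\le2n-2,\label{lesF}\\
 &\lra G_n(s+1)\lra G_n(s)\lra t^{s-n}qF_n(2n-1-s)\lra,&&0\le s\le2n-1.
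 \label{lesG}
\end{align}
\end{prop}

\emph{Proof:} Apply (\ref{skein}) to the second $\sigma_{s+1}^{-1}$ in
$J_{s+1}.$ Changing this crossing gives a diagram isotopic to $J_s.$ By
Lemma~\ref{trace} the third term is
\[
 \HY\big(\cap_{s+1}\sigma_s^{-1}\cdots\sigma_1^{-1}
 \sigma_1^{-1}\cdots\sigma_{s+1}^{-1}\cup_{s+1}\big)[1]\{3\}.
\]
This diagram has $2n-2$ vertical strands and a circle, with one curl, around
the first $s$ of them. It is isotopic to $O_s,$ with $e=-1$ and $\nu=1.$ So
the third term is $\HY(O_s)\{1\}=G_{n-1}(s).$

Next apply (\ref{skein}) to the second $\sigma_{s+2}^{-1}$ in $O_{s+1}.$
Changing it gives $O_s,$ and the third term is
\begin{equation}\label{third}
 \HY\big(\cap_1\sigma_2^{-1}\cdots\sigma_{s+2}^{-1}\,U_{s+2}\,
 \sigma_{s+1}^{-1}\cdots\sigma_2^{-1}\cup_1\big)[1]\{2\}.
\end{equation}
Remove the curl $\sigma_{s+2}^{-1}\cup_{s+2}.$ The part of the diagram below
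$\cup_{s+2}$ straightens to $\sigma_1\cdots\sigma_s,$ and the rest to
$\sigma_s\cdots\sigma_1.$ So the diagram is isotopic to
$\gamma=\sigma_s\cdots\sigma_1\sigma_1\cdots\sigma_s,$ with $e=-4s-1$ and
$\nu=1,$ and (\ref{third}) is $t^s\HY(\gamma).$

Let $\gamma'=\sigma_{s+1}\cdots\sigma_{2n-1}\sigma_{2n-1}\cdots\sigma_{s+1}.$
The braid $\gamma\gamma'$ is the conjugate of $J_{2n-1}^{-1}$ by
$\sigma_s\cdots\sigma_1.$ Hence $\gamma\simeq t^{-n}q\,\gamma'^{-1}$ by
Lemma~\ref{sphere}. Since $\gamma'^{-1}$ is conjugate to $J_{2n-1-s},$
Lemma~\ref{trace} completes the proof. $\square$

\begin{prop}\label{even}
All $F_n(s)$ and $G_n(s)$ vanish in odd cohomological degrees and are free
over $\Z[h].$ The sequences {\rm(\ref{lesF})} and {\rm(\ref{lesG})} break up
into short exact sequences.
\end{prop}

\emph{Proof:} Use induction on $n,$ starting from
$G_0(0)=\Z[h,x,y]/(x^2-hx).$ Assume the claim for the $G_{n-1}(s).$ In an odd
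degree $i$ all maps $F_n(s+1)\to F_n(s)$ are onto. By (\ref{ends}) their
composite is a surjection $M_n^{i-2n}\to M_n^i.$ Since $M_n$ vanishes in
negative degrees, it vanishes in odd degrees. So does $F_n(2n-1),$ and then so
do all $F_n(s).$

Thus (\ref{lesF}) consists of short exact sequences, which split over $\Z[h].$
It follows that $M_n^i$ is the direct sum of a shift of $M_n^{i-2n}$ and a
free module. Therefore $M_n$ and all $F_n(s)$ are free. Now
$G_n(2n)\cong t^n\widehat M_n$ is even and free, and descending induction on
$s$ in (\ref{lesG}) gives the same for all $G_n(s).$ $\square$

\vspace{0.07in}

Since $\Z[h]$ has finite global dimension, a complex of free modules with free
cohomology splits. So the cohomology of $\mc C$ commutes with any base change
from $\Z[h].$

By Lemma~\ref{lee} the Hochschild cohomology of $H[h^{-1}]$ is its center,
in degree zero. The filtration by polynomial degree then gives
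$M_n[h^{-1}]=\mc L_n.$ By freeness we obtain inclusions of rings
\begin{equation}\label{embed}
 M_n\subset\mc L_n,\qquad M_n\otimes k\subset\mc L_n\otimes k
\end{equation}
for any field $k.$ They respect $h,$ $x_i$ and $y_i.$

\head{The elements $a_i$ and $b_i$}

The ring $\mc L_n[x,y]/(x^2-hx)$ is a product of polynomial rings indexed by
pairs $(w,c),$ where $c\in\{0,h\}$ is the value of $x.$ Put
\[
 \Phi(x,y)=A(y)+xB(y).
\]
On each component $\Phi$ is the product of the $y-y_l$ over the $n$ indices
$l$ with $x_l=x.$

\begin{prop}\label{contains}
$E_n\subset M_n.$
\end{prop}

\emph{Proof:} Compose the injections $G_n(s+1)\to G_n(s)$ and use
(\ref{belt}) to get a map $\Theta:t^n\widehat M_n\to\widehat M_n.$ All the
maps involved come from $R$-linear maps of $(H^{n+1}_h,H^n_h)$-bimodules by
applying $\cap_1.$ So $\Theta$ commutes with $h,x,y,x_i,y_i.$ After $h$ is
inverted, these elements generate $\widehat M_n[h^{-1}],$ and $\Theta$ becomes
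multiplication by $\Theta(1).$

The cokernel of $\Theta$ has a filtration whose $l$-th quotient is
(\ref{third}) with $s=l-1.$ This quotient is killed by $y-y_l.$ It is also
killed by $x-x_l$: in that diagram, $x$ slides through one cap and one cup to
the $l$-th top endpoint. Hence on the component $(w,c)$ only the quotients
with $x_l=c$ survive, and the cokernel is killed by $\Phi.$ So $\Theta(1)$
divides $\Phi$ on each component. They have the same bidegree and $\Phi$ is
monic, so they agree up to a sign on each component.

These signs form the coefficient of $y^n$ in $\Theta(1),$ which lies in the
bidegree $(0,0)$ part of $\widehat M_n.$ That part consists of the central
elements of $H$ of degree zero, so it is $\Z.$ Thus $\Phi=\pm\Theta(1),$ and
its coefficients $a_i,b_i$ lie in $M_n.$ $\square$

\head{Generation}

Fix a field $k.$ Until the end of this section $E_n$ denotes the
$k$-subalgebra of $\mc L_n\otimes k$ with the generators listed in the
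introduction. Put $\widehat E_n=E_n[x,y]/(x^2-hx).$ We will bound $E_n$ from
below by imitating (\ref{lesF}) and (\ref{lesG}) with explicit ideals.

Identities in these rings can be checked on components. In particular
\begin{equation}\label{values}
 \Phi(x_j,y_j)=0,\qquad
 (\bar x_j-x_j)B(y_j)=\prod_{l:\,x_l\ne x_j}(y_j-y_l).
\end{equation}
So $B(y_j)$ is not a zero divisor, and neither is $\Phi.$ For
$I\subset[1,2n]$ and $j\notin I$ put
\[
 g_I(x,y)=\Phi(x,y)\prod_{l\in I}\frac{x-\bar x_l}{y-y_l},\qquad
 f_{j,I}=B(y_j)\prod_{l\in I}\frac{x_l-x_j}{y_j-y_l}.
\]

\begin{lemma}\label{integral}
$g_I\in\widehat E_n$ and $f_{j,I}\in E_n.$ For $l\notin I\cup\{j\},$
\begin{equation}\label{fg}
 f_{j,I\cup\{l\}}=\frac{g_I(x_l,y)}{y-y_l}\bigg|_{y=y_j}.
\end{equation}
\end{lemma}

\emph{Proof:} On each component $\Phi\prod_{l\in I}(x-\bar x_l)$ is divisible
by the monic polynomial $\prod_{l\in I}(y-y_l).$ Division with remainder shows
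that $g_I\in\widehat E_n.$ For $l\notin I$ the polynomial
$g_I(x_l,y)\in E_n[y]$ vanishes at $y=y_l,$ so the right hand side of
(\ref{fg}) is in $E_n.$ To prove (\ref{fg}), note that
$\Phi(x_l,y_j)=(x_l-x_j)B(y_j).$ Both sides vanish on the components where
$x_l=x_j.$ On the others $x_l-\bar x_m=x_m-x_j$ for all $m.$ Finally
$f_{j,\emptyset}=B(y_j)\in E_n.$ $\square$

\vspace{0.07in}

For disjoint sets $S',S''$ put
\[
 p_{S',S''}(x,y)=\prod_{l\in S'}(x-x_l)\prod_{l\in S''}(y-y_l).
\]
For $S\subset[1,2n]$ and $j\notin S$ define two ideals.
\begin{itemize}
\item $\mf g_n(S)\subset\widehat E_n$ is generated by the $p_{S',S''}(x,y)$
 with $S'\sqcup S''=S,$ and the $g_I$ with $I\cap S=\emptyset.$
\item $\mf f_j(S)\subset E_n$ is generated by the $p_{S',S''}(\bar x_j,y_j)$
 with $S'\sqcup S''=S,$ and the $f_{j,I}$ with $I\cap S=\emptyset.$
\end{itemize}
They are the whole rings for $S=\emptyset,$ and they decrease as $S$ grows.

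Let $P$ denote the Poincar\'e series, with bidegree $(2i,2j-2i)$ recorded by
$t^iq^j.$ For free abelian groups it counts ranks. Series are compared
coefficient by coefficient. By symmetry, $P(\mf g_n(S))$ and $P(\mf f_j(S))$
depend only on $s=|S|.$ Denote them by $\mathsf g_n(s)$ and $\mathsf f_n(s).$

For $j\ne l$ define a ring homomorphism $\rho_{jl}:E_n\to\widehat E_{n-1}$ as
follows. Keep only the components with $x_j\ne x_l,$ set $y_j=y_l=y,$ and
number the remaining indices in order. Then
\[
 x_l\mapsto x,\quad x_j\mapsto\bar x,\quad
 A(z)\mapsto(z-y)A(z),\quad B(z)\mapsto(z-y)B(z),
\]
where the polynomials on the right are those for $n-1.$ These formulas show
that $\rho_{jl}$ takes values in $\widehat E_{n-1}$ and is surjective.

\begin{lemma}\label{lower} We have
\begin{align*}
 \mathsf f_n(s)&\ge\mathsf f_n(s+1)+\mathsf g_{n-1}(s),&&0\le s\le 2n-2,\\
 \mathsf g_n(s)&\ge\mathsf g_n(s+1)+t^{s-n}q\,\mathsf f_n(2n-1-s),
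 &&0\le s\le 2n-1.
\end{align*}
\end{lemma}

\emph{Proof:} Let $j,l\notin S.$ The map $\rho_{jl}$ kills $\bar x_j-x_l$ and
$y_j-y_l.$ It kills $f_{j,I}$ for $l\notin I,$ since by (\ref{values}) this
element is divisible by $y_j-y_l$ on the components that are kept. So it kills
$\mf f_j(S\cup\{l\}).$ It sends $p_{S',S''}(\bar x_j,y_j)$ to
$p_{S',S''}(x,y),$ and by (\ref{fg}) it sends $f_{j,I\cup\{l\}}$ to $g_I.$
Hence $\rho_{jl}(\mf f_j(S))\supset\mf g_{n-1}(S),$ which gives the first
inequality.

For the second, let $j\notin S$ and let $S^\circ$ be the complement of
$S\cup\{j\}.$ Consider the $E_n$-linear map
\[
 \mu:\widehat E_n\lra\prod_wk(h,y_1,\dots,y_{2n}),\qquad
 \mu(f)=\frac{f(x_j,y_j)\,B(y_j)}{\prod_{l\in S}(y_j-y_l)}.
\]
It is homogeneous of degree $t^{n-s}q^{-1}.$ It kills $\mf g_n(S\cup\{j\}),$
because all generators of that ideal vanish at $(x_j,y_j).$ For $I\subset S$
we have $\mu(p_{I,S\setminus I})=\pm f_{j,I}.$ By (\ref{values}),
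\[
 \frac{\Phi(x_j,y)}{y-y_j}\bigg|_{y=y_j}(\bar x_j-x_j)B(y_j)
 =\prod_{l\ne j}(y_j-y_l).
\]
Therefore $\mu(g_{I\cup\{j\}})=\pm p_{I,S^\circ\setminus I}(\bar x_j,y_j)$ for
$I\subset S^\circ.$ Thus $\mu(\mf g_n(S))$ contains $\mf f_j(S^\circ).$
$\square$

\begin{prop}\label{equal}
$E_n=M_n\otimes k,$ and the kernel of $\rho_{jl}$ is $\mf f_j(\{l\}).$
\end{prop}

\emph{Proof:} We prove by induction on $n$ that $E_n=M_n\otimes k$ and
$\mathsf g_n(s)\ge P(G_n(s))$ for all $s.$ The case $n=0$ is clear. Put
$\delta(s)=\mathsf f_n(s)-P(F_n(s)).$ Lemma~\ref{lower}, the sequence
(\ref{lesF}) and the induction hypothesis give $\delta(s)\ge\delta(s+1).$
Every $\mf f_j(S)$ contains $B(y_j)E_n,$ so by (\ref{ends})
\[
 \delta(0)\ge\delta(1)\ge\dots\ge\delta(2n-1)\ge t^nq^{-1}\delta(0).
\]
Induction on the power of $t$ shows that $\delta(0)\ge0.$ On the other hand,
$E_n\subset M_n\otimes k$ by Proposition~\ref{contains} and (\ref{embed}), so
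$\delta(0)\le0.$ Hence all $\delta(s)$ vanish and $E_n=M_n\otimes k.$

Next, $\mf g_n([1,2n])$ contains $\Phi\widehat E_n,$ so
$\mathsf g_n(2n)\ge P(G_n(2n)).$ Lemma~\ref{lower} and (\ref{lesG}) extend
this inequality to all $s,$ which completes the induction.

Finally, $\delta(0)=\delta(1)=0$ shows that $E_n/\mf f_j(\{l\})$ has
Poincar\'e series $P(G_{n-1}(0))=P(\widehat E_{n-1}).$ So its surjection onto
$\widehat E_{n-1}$ is injective. $\square$

\vspace{0.07in}

Over $\Z,$ the inclusion of Proposition~\ref{contains} is a map of finitely
generated groups in each bidegree. By Proposition~\ref{equal} it becomes
surjective after tensoring with any field, so it is surjective. Together with
Proposition~\ref{even} this proves Theorem~\ref{deformed}. $\square$

\section{Proof of Theorem~\ref{tor}}\label{koszul}

Let $k$ be a field, and write $E_n$ for $E_n\otimes k.$ Consider the Koszul
complex
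\[
 K_n=E_n\otimes\Lambda[\xi_1,\dots,\xi_{2n}],\qquad d\xi_i=y_i,
\]
with $\xi_i$ of bidegree $(1,-2).$ It is free over $k[h].$ The algebra in
Theorem~\ref{tor} is the homology $\mc T_n$ of $K_n/h.$ The symmetric group
$\Sym$ acts on everything by permuting indices, and it fixes $a_i$ and $b_i.$
For $j\ge1$ put
\[
 \zeta_j=\sum_iy_i^{j-1}\xi_i,\qquad\theta_j=\sum_ix_iy_i^{j-1}\xi_i.
\]
Write $\pi_j(f)$ for the $j$-th power sum of the roots of a monic polynomial
$f.$ It is an integral polynomial in the coefficients of $f,$ and
\begin{equation}\label{dtheta}
 d\zeta_j=\pi_j(A)+\pi_j(A+hB),\qquad d\theta_j=h\,\pi_j(A+hB).
\end{equation}
So $\theta_j$ defines a class in $\mc T_n,$ and this is also true over $\Z.$

In $E_n/h$ we have
\begin{equation}\label{modh}
 A(z)^2=\prod_i(z-y_i),\qquad A(y_i)=-x_iB(y_i),\qquad x_iA(y_i)=0.
\end{equation}
Suppose that $2$ is invertible in $k.$ The first relation expresses the $a_i$
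as polynomials of positive degree in $y_1,\dots,y_{2n},$ so $a_i=0$ in
$\mc T_n.$ The last gives $\theta_j=-\sum_ia_i\theta_{j-i}$ for $j>n.$ Hence
\begin{equation}\label{high}
 \theta_j=0\ \mbox{ in }\mc T_n\ \mbox{ for }j>n.
\end{equation}

For the rest of this section $(2n)!$ is invertible in $k.$ We compute the
invariants of $\Sym$ first, by the method of Solomon \cite{Solomon}.

\begin{lemma}\label{invariants}
$\mc T_n^{\Sym}=k[b_1,\dots,b_n]\otimes\Lambda[\theta_1,\dots,\theta_n].$
\end{lemma}

\emph{Proof:} Let $Q\subset E_n$ be generated by $h$ and the $a_i,b_i.$ It is
a polynomial ring on these elements, as one sees on a single component. Denote
$\zeta_1,\dots,\zeta_n,\theta_1,\dots,\theta_n$ by
$\omega_1,\dots,\omega_{2n}.$ Then
$\omega_1\cdots\omega_{2n}=\Delta\,\xi_1\cdots\xi_{2n},$ where $\Delta$ is the
determinant of the values at the points $(x_i,y_i)$ of the $2n$ monomials
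\[
 1,\ y,\ \dots,\ y^{n-1},\ x,\ xy,\ \dots,\ xy^{n-1}.
\]
On each component $\Delta$ is $\pm h^n$ times a product of two Vandermonde
determinants. So it is invertible in $\prod_wk(h,y_1,\dots,y_{2n}).$

Since $x_i^2=hx_i$ and $\Phi(x_i,y_i)=0,$ the ring $E_n$ is spanned over $Q$
by the products $\prod_im_i(x_i,y_i),$ with each $m_i$ taken from this list of
monomials. Antisymmetrizing such a product gives $0$ or $\pm\Delta.$ Thus the
elements of $E_n$ that transform by the sign character form $Q\Delta.$

Let $\eta\in K_n$ be invariant and homogeneous in the $\xi_i.$ Write
$\eta=\sum c_I\omega_I$ with $c_I\in\prod_wk(h,y_1,\dots,y_{2n}).$ If $I'$ is
the complement of $I,$ then
$\eta\,\omega_{I'}=\pm c_I\Delta\,\xi_1\cdots\xi_{2n}$ is an invariant element
of $K_n.$ Hence $c_I\Delta\in Q\Delta$ and $c_I\in Q.$ We have shown that
\[
 K_n^{\Sym}=Q\otimes\Lambda[\zeta_1,\dots,\zeta_n,\theta_1,\dots,\theta_n].
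\]
Taking invariants is exact. Modulo $h,$ (\ref{dtheta}) becomes
$d\zeta_j=2\pi_j(A)$ and $d\theta_j=0.$ The elements
$2\pi_1(A),\dots,2\pi_n(A)$ are free generators of $k[a_1,\dots,a_n],$ and the
lemma follows. $\square$

\vspace{0.07in}

Write $V^\pm$ for the eigenspaces of the transposition $(12)$ on $V.$ Extend
$\rho=\rho_{12}$ to a surjection from $K_n$ to the Koszul complex $\widehat K$
of $\widehat E_{n-1}$ with respect to its $2n-1$ variables $y,y_i.$ Here both
$\xi_1$ and $\xi_2$ go to the generator $\xi$ with $d\xi=y.$ This map is
equivariant if $(12)$ acts on $\widehat K$ by $x\mapsto\bar x.$ Setting
$y=\xi=0$ is a quasi-isomorphism from $\widehat K$ to $K_{n-1}[x]/(x^2-hx).$
Reducing modulo $h,$ we get a ring homomorphism
\[
 \rho_*:\mc T_n\lra\mc T_{n-1}[x]/(x^2).
\]
It sends $x_1,x_2$ to $-x,x,$ and $x_i$ to $x_{i-2}$ for $i>2.$ It sends
$b_i,\theta_i$ to $b_i,\theta_i$ for $i<n.$ It kills $b_n,$ and it kills
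$\theta_n$ by (\ref{high}).

\begin{lemma}\label{anti}
$\rho_*$ restricts to an isomorphism $\mc T_n^-\cong x\,\mc T_{n-1}.$
\end{lemma}

\emph{Proof:} Put $u=y_1-y_2$ and $v=x_1-x_2,$ and let $\mf k$ be the kernel
of $\rho$ on $E_n.$ We claim that $\mf k^-=uE_n^+.$ The inclusion $\supset$ is
clear. The ring $E_n$ is generated by $u,$ $v$ and elements fixed by $(12),$
so $E_n^-=uE_n^++vE_n^+.$ Suppose $vf\in\mf k$ with $f\in E_n^+.$ Since
$\rho(v)=\bar x-x$ is not a zero divisor, $f\in\mf k.$ By
Proposition~\ref{equal}, $\mf k$ is generated by $u,$ $\bar x_1-x_2$ and the
$f_{1,I}$ with $I\subset[3,2n].$ We have
\[
 v(\bar x_1-x_2)=0,\qquad vf_{1,I}=-uf_{1,I\cup\{2\}}.
\]
So $vf\in uE_n.$ As $u$ is not a zero divisor, $vf\in uE_n^+.$ This proves the
claim.

The kernel of the surjection $K_n^-\to\widehat K^-$ is
\[
 \big(\mf k^-\oplus E_n^+\cdot(\xi_1-\xi_2)\big)\otimes
 \Lambda[\xi_1+\xi_2,\xi_3,\dots,\xi_{2n}].
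\]
It is acyclic, because $u:E_n^+\to\mf k^-$ is bijective. The complexes $K_n^-$
and $\widehat K^-$ have no $h$-torsion, so the map between them remains a
quasi-isomorphism modulo $h.$ $\square$

\vspace{0.07in}

Let $\mc H_n$ be the right hand side of (\ref{presentation}), and let
$Z=\cohom^*(\spring,k).$ Since $(2n)!$ is invertible,
$Z=k[x_1,\dots,x_{2n}]/(x_i^2,\sum x_i)$ and $Z^{\Sym}=k.$ The relations of
$Z$ hold in $E_n/h,$ because $x_i^2=hx_i$ and $\sum x_i=nh.$

We prove $\mc H_n\cong\mc T_n$ by induction, starting from
$\mc H_0=\mc T_0=k.$ We use repeatedly that a representation $V$ of $\Sym$
with $V^{\Sym}=V^-=0$ is zero.

Let $V\subset\mc T_n$ be spanned by the $x_Ib_i$ with $i$ fixed and
$|I|=n+1-i.$ It is a quotient of a positive degree part of $Z,$ so it has no
invariants. The space $V^-$ is spanned by the elements $(x_1-x_2)x_Jb_i$ with
$J\subset[3,2n]$ and $|J|=n-i.$ These are killed by $\rho_*,$ by induction if
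$i<n$ and because $\rho_*b_n=0$ if $i=n.$ Lemma~\ref{anti} gives $V^-=0,$ so
$V=0.$ The same argument applies to $\theta_i.$ Thus there is an equivariant
homomorphism $\mc H_n\to\mc T_n.$ By Lemma~\ref{invariants} it is bijective on
invariants.

Raising the indices of the $x_i$ by two and multiplying by $x_1-x_2$ gives a
linear map $\mc H_{n-1}\to\mc H_n^-.$ It is well defined because
$x_1-x_2$ annihilates $x_3+\dots+x_{2n}=-x_1-x_2,$ and also $x_Jb_i$ and
$x_J\theta_i$ for $J\subset[3,2n],$ $|J|=n-i.$ It is surjective because
$x_1-x_2$ annihilates $b_n$ and $\theta_n.$ The composite
\[
 \mc H_{n-1}\lra\mc H_n^-\lra\mc T_n^-\cong x\,\mc T_{n-1}
\]
is $-2x$ times the isomorphism given by the induction hypothesis. Hence
$\mc H_n^-\to\mc T_n^-$ is bijective. It follows that the kernel and the
cokernel of $\mc H_n\to\mc T_n$ vanish. $\square$

\section{Proof of Theorem~\ref{main}}\label{proof-main}

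Let $k$ be $\Z$ or a field, and put $\mc C_k=(\mc C/h)\otimes k.$ By
Theorem~\ref{deformed} its cohomology is $(E_n/h)\otimes k.$ As a bigraded
module $\mc C_k$ is free over $k[y_1,\dots,y_{2n}].$ So the differential
graded algebra $\mc C_k\otimes\Lambda[\xi_1,\dots,\xi_{2n}],$ with
$d\xi_i=y_i,$ maps quasi-isomorphically onto $\mc C_k/(y_1,\dots,y_{2n}).$ The
latter is the Hochschild cochain algebra of $H^n\otimes k.$ The finite
filtration by degree in the $\xi_i$ gives a multiplicative spectral sequence
with second page
\begin{equation}\label{ss}
 \Tor^{k[y_1,\dots,y_{2n}]}\big((E_n/h)\otimes k,\ k\big)\ \Longrightarrow\
 \HH^*(H^n\otimes k).
\end{equation}
Its differential $d_r$ lowers the Tor degree by $r.$ Thus $\Tor_0$ and
$\Tor_1$ consist of permanent cycles.

Since $E_n$ is even, $\Tor_i$ lies in cohomological degrees congruent to $i$
modulo $2.$ So $\Tor_0$ gives the lowest step of the filtration in even
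degrees, and $\Tor_1$ gives the lowest step in odd degrees. We get canonical
maps
\begin{equation}\label{edge}
 \Tor_0\lra\HH^{\mathrm{even}},\qquad\Tor_1\lra\HH^{\mathrm{odd}}.
\end{equation}
The first is a ring homomorphism, and the second is linear over it. For $k=\Z$
they define the classes $b_i$ and $\theta_i$ of Theorem~\ref{main}. Their
images over a field are given by the same construction.

Suppose $k$ is a field in which $(2n)!$ is invertible. By Theorem~\ref{tor}
the second page is generated by $\Tor_0$ and $\Tor_1,$ so the spectral
sequence degenerates. The relations $x_Ib_i=x_I\theta_i=0$ lie in $\Tor_0$ and
$\Tor_1,$ and (\ref{edge}) carries them to $\HH^*.$ Hochschild cohomology is
graded commutative, so we obtain a homomorphism
$\mc H_n\to\HH^*(H^n\otimes k).$ Filter $\mc H_n$ by degree in the $\theta_i.$
The associated graded map is the isomorphism of Theorem~\ref{tor}. This proves
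(\ref{presentation}).

\vspace{0.07in}

Now let $k$ have odd characteristic $p\le2n.$ Choose a multiple $m$ of $p$
with $n<m\le2n.$ Expand
\[
 \prod_i(z-y_i)^{1/2}=z^n+\sum_{r\ge1}c_rz^{n-r},\qquad
 c_r\in k[y_1,\dots,y_{2n}].
\]
By (\ref{modh}) this series maps to $A(z)$ over $E_n/h.$ Its derivative in
$y_i$ is the series itself times $-\frac12(z-y_i)^{-1}.$ Comparing
coefficients of $z^{n-m},$ we find that $\partial c_m/\partial y_i$ maps to
\[
 -\tfrac12A(y_i)y_i^{m-n-1}=\tfrac12x_iB(y_i)y_i^{m-n-1}.
\]
In the Koszul complex of $k[y_1,\dots,y_{2n}]$ the element
$\sum_i(\partial c_m/\partial y_i)\xi_i$ has differential $mc_m=0.$ That
complex is exact in positive degrees, so the element is a boundary. Its image
in $K_n/h$ is $\frac12\sum_{i=1}^nb_i\theta_{m-i}.$ By (\ref{high}) and
(\ref{edge}),
\[
 \sum_{i=m-n}^nb_i\theta_{m-i}=0\quad\mbox{in }\HH^*(H^n\otimes k).
\]
This relation does not hold in the right hand side of (\ref{presentation}).

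In characteristic $2$ the sum $\sum y_i=-2a_1-hb_1$ vanishes modulo $h.$ So
$\sum\xi_i$ is a permanent cycle of bidegree $(1,-2).$ It is not hit by any
differential, since all elements of cohomological degree zero have degree zero
in the $\xi_i.$ The right hand side of (\ref{presentation}) vanishes in this
bidegree. Theorem~\ref{main} follows. $\square$

\section{A conjecture on integral cohomology}\label{conj}

Theorem~\ref{deformed} makes the second page of (\ref{ss}) explicit over $\Z.$
Our proof of degeneration needs this page to be generated by $\Tor_0$ and
$\Tor_1,$ which we have shown only when $(2n)!$ is invertible. We expect that
no information is lost at the remaining primes, but we have not proved it.

\begin{conjecture} There is an isomorphism of bigraded abelian groups
\[
 \HH^*(H^n)\cong\Tor^{\Z[y_1,\dots,y_{2n}]}(E_n/h,\ \Z).
\]
\end{conjecture}

This would follow if $\mc C/h$ were formal as a differential graded module
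over $\Z[y_1,\dots,y_{2n}].$

\end{document}
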